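\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\Uu{\mathcal{U}}
\def\ul{\underline}
\def\ol{\overline}

\begin{document}
\title{Vanishing capillarity limit of two-phase flows in a rough capillary field.\\ Oil-trapping on arbitrary sets of barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-dimensional two-phase flow with capillary pressure $P(x)+\eps u$ as $\eps\to0$. Canc\`es identified the limit when $P$ has a single jump, for large prepared data and under two hypotheses on the fluxes. We prove convergence, and characterize the limit, for all initial data and all fields $P$ of bounded variation, provided that the rocks satisfy a condition excluding hysteresis loops and that $P$ jumps where the rock changes. The jumps of $P$ may be dense and its derivative may have a Cantor part. The condition holds for the usual models, and it is necessary for convergence to hold for all fields and all intensities of gravity. We also find the necessary and sufficient condition for purely singular fields. For finitely many layers no condition is needed and the convergence is strong.
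\end{abstract}

\section{Introduction}

Oil migrating in the subsoil can be stopped where the capillary pressure of the rock increases abruptly \cite{BPvD}. Canc\`es \cite{C} showed that this effect survives when the capillary pressure ceases to depend on the saturation $u$. For two rocks with capillary pressures $P_i+\eps u$, $P_1<P_2$, he proved that the saturation converges as $\eps\to0$ to a solution having a non-classical shock at the interface \cite[Theorem 3.6]{C}. This theorem requires a shape condition (H1) and a H\"older-type condition (H2) on the fluxes, together with initial data that are large and prepared near the interface. Small data and Riemann data are treated separately in \cite{C}.

A single interface is now well understood. Andreianov and Canc\`es \cite{AC1} found the limit for bell-shaped fluxes and general capillary pressure curves, using the germs of \cite{AKR}. In \cite{AC2} they obtained the well-posedness of the hyperbolic problem for fluxes of general shape. For the linear viscosity $\eps\partial_{xx}u$, Guerra and Shen \cite{GS} proved convergence with no shape condition. Bressan, Guerra and Shen \cite{BGS} extended this to regulated coefficients, and Mitrovi\'c \cite{M} treats locally finite families of interfaces in several dimensions. Periodic arrays of barriers have been homogenized in \cite{DMP,S}.

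In the flow equation, the coefficient of the flux is the \emph{derivative} of the capillary field $P$. If $P$ has bounded variation, this coefficient is only a measure, and the results above do not apply. Our goal is to decide when the limit exists for such fields, and to describe it.

Let finitely many interfaces divide $\R$ into open intervals $\Omega_1,\dots,\Omega_N$, $N\ge1$, called rocks. Let $q\ge0$ be the total flow rate. We consider
\begin{equation}\label{Pe}\tag{$\mathcal P^\eps$}
\partial_tu+\partial_x\big(f_i(u)-g_i(u)\,\partial_x(P(x)+\eps u)\big)=0\qquad\text{in }\Omega_i\times\R_+ .
\end{equation}
The functions $f_i,g_i$ are Lipschitz continuous on $[0,1]$, with
\[
f_i(0)=0,\quad f_i(1)=q,\quad g_i(0)=g_i(1)=0,\quad g_i>0\text{ in }(0,1).
\]
For $\sigma,a\in\R$ we set
\[
\varphi_i(w)=\int_0^wg_i,\qquad f_i^\sigma=f_i-\sigma g_i,\qquad \Sigma_{i,a}=\frac{f_i-a}{g_i}\ \text{ on }(0,1).
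\]
Thus $\Sigma_{i,a}(w)$ is the capillary pressure gradient at which the saturation $w$ carries the flux $a$. We write $H(x,w)=f_i^{P'(x)}(w)$ if $x\in\Omega_i$ and $P'(x)$ exists. The index $i$ is dropped when the position determines it, and functions having one-sided limits are taken right-continuous. Two conditions on a rock will appear.
\begin{itemize}
\item[{\bf(M)}] The function $\min(q,\max(f,0))$ is nondecreasing.
\item[{\bf(L)}] For all $a\in\R$ and $0<w<w'<1$: if all the values of $\Sigma_a$ on $(w,w')$ lie strictly between $\Sigma_a(w)$ and $\Sigma_a(w')$, then $\Sigma_a$ is monotone on $[w,w']$.
\end{itemize}
Hypothesis (H1) of \cite{C} says that $f_i$ increases from $0$ to $q$ on some $[0,u_i^\star]$ and exceeds $q$ on $(u_i^\star,1)$. It implies (M). Condition (L) excludes hysteresis loops, as Section~\ref{sec:no} will show. In terms of the phase mobilities one has $g=\lambda_o\lambda_w/(\lambda_o+\lambda_w)$ and $f=q\lambda_o/(\lambda_o+\lambda_w)+g$, so that
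\[
\Sigma_a=1-\frac a{\lambda_o}-\frac{a-q}{\lambda_w}.
\]
In the power-law models quoted in \cite{C}, $\lambda_o$ and $\lambda_w$ are multiples of $u^\alpha$ and $(1-u)^\beta$. Each $\Sigma_a$ is then monotone, convex or concave, and (L) holds.

A field is \emph{layered} if it is constant near $\pm\infty$ and smooth up to the endpoints on each of finitely many intervals, the layers. The endpoints, among which we count the interfaces, are the \emph{break points}. We treat three situations.
\begin{itemize}
\item[{\bf(A)}] $P$ is layered, and the rocks are arbitrary.
\item[{\bf(B)}] $P$ has bounded variation, $P'=0$ a.e., and either $P$ is monotone or all the rocks satisfy (M).
\item[{\bf(C)}] All the rocks satisfy (L), and $P$ has bounded variation. More generally, it suffices that $P$ have one-sided limits everywhere, have bounded variation outside a bounded interval and, if $q>0$, be differentiable a.e.
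\end{itemize}
In (B) and (C) we also require that $P$ jump at each interface between rocks, as it does in \cite{C}.

\subsection{the limit problem}

We work with the volume potential $U$, defined by $\partial_xU=u$ and $\partial_tU=-F$, where $F$ is the oil flux. At each time it belongs to the set $\Uu$ of Lipschitz functions on $\R$ with $0\le U'\le1$.

Let $\ul\sigma(x)$ and $\ol\sigma(x)$ be the lower and upper limits of $(P(z)-P(y))/(z-y)$ as $y<z$ both tend to $x$. The \emph{barriers} are the closed sets
\[
B^+=\{\ol\sigma=+\infty\},\qquad B^-=\{\ul\sigma=-\infty\}.
\]
They contain the upward and the downward jumps of $P$ respectively. The next definition lists the saturation levels that a capillary profile can cross in one direction only as $x$ increases.

\begin{definition}\label{def:desc}
Fix a point $x$ and a flux $c\in\R$. A level $w\in[0,1]$ is \emph{descending on the left} if, for some $\sigma$, $P(y)-\sigma y$ is nondecreasing on an interval $(x-r,x)\subset\Omega_i$ and $f_i^\sigma(w)<c$. Levels descending on the right are defined with $(x,x+r)$. A couple $(w,w')$ is \emph{descending} at $x$ in each of the following cases.
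\begin{itemize}
\item[(d1)] $P(x^+)>P(x^-)$, $w$ is descending on the left and $w'$ on the right.
\item[(d2)] $P(x^+)=P(x^-)$, $w\le w'$, $w$ is descending on the left and $w'$ on the right.
\item[(d3)] $x\in\Omega_i$, $w'\le w$, and there are $\sigma<\ul\sigma(x)$ and $\sigma'<\ol\sigma(x)$ such that $f_i^\sigma<c$ at $w$ and $w'$, and $f_i^{\sigma'}<c$ on the segment joining them.
\end{itemize}
\emph{Ascending} levels and couples are defined by reversing all these inequalities, replacing nondecreasing by nonincreasing, and exchanging $\ul\sigma$ and $\ol\sigma$.
\end{definition}

\begin{definition}[solution to the limit problem]\label{def:lim}
Let $u$ be measurable and let $F$ be bounded and Lipschitz on $\R$. The pair $(u,F)$ is \emph{admissible} if there are measurable functions $0\le\ul u\le u\le\ol u\le1$ such that:
\begin{itemize}
\item[(E1)] $H(x,\ul u(x))=H(x,\ol u(x))=F(x)$ at almost every point where $P$ is differentiable.
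\item[(E2)] $F\le q$ on $B^+$ and $F\ge0$ on $B^-$.
\item[(E3)] If $(w,w')$ is descending at $x$ for the flux $F(x)$, then $\ul u\ge w$ a.e.\ on a left neighborhood of $x$, or $\ol u\le w'$ a.e.\ on a right neighborhood. If it is ascending, then $\ol u\le w$ a.e.\ on a left neighborhood, or $\ul u\ge w'$ a.e.\ on a right neighborhood.
\end{itemize}
For $Z\in\Uu$ and $\lambda\in(0,1]$, we write $U=J_\lambda Z$ if $U+\lambda F=Z$ with $(U',F)$ admissible. The \emph{solution to the limit problem} with datum $U_0\in\Uu$ is $U(\cdot,t)=\lim_{n\to\infty}(J_{t/n})^nU_0$, and its saturation is $u=\partial_xU$.
\end{definition}

Inside a rock where $P$ is smooth, (E3) is a form of Oleinik's condition. At a jump of $P$ it selects the non-classical shock.

\subsection{main results}

For a layered field, \eqref{Pe} is completed by the transmission conditions of \cite{BLS,CGP} and solved in Section~\ref{sec:app}. In the setting of \cite{C} the solutions are the bounded flux solutions used there. For a rough field, \eqref{Pe} has no direct meaning, and we replace $P$ by \emph{any} layered fields $P^\eps$ such that
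\begin{equation}\label{approx}
\|P^\eps-P\|_\infty=o(\eps).
\end{equation}
Such fields exist, since $P$ is a uniform limit of step functions. In case (A) one can take $P^\eps=P$. The order $o(\eps)$ cannot be relaxed to $O(\eps)$, because a jump of size $2\eps$ is already a complete barrier.

\begin{theorem}[convergence]\label{thm:main}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}. For every $U_0\in\Uu$, the limit problem has a unique solution $U$. Let $P^\eps$ satisfy \eqref{approx}, and let $U_0^\eps\in\Uu$ tend to $U_0$ locally uniformly. Then the corresponding solutions $U^\eps$ of \eqref{Pe} converge to $U$ locally uniformly on $\R\times\R_+$. In particular $u^\eps(\cdot,t)\to u(\cdot,t)$ in $L^\infty$ weak-star for all $t$.

The limit solutions form a semigroup, and any two of them satisfy
\[
\int_\R(u-v)^+(x,t)\,dx\le\int_\R(u_0-v_0)^+dx.
\]
The volume of oil $U(x,s)-U(x,t)$ that crosses $x$ between times $s<t$ is at most $q(t-s)$ if $x\in B^+$, and is nonnegative if $x\in B^-$.
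\end{theorem}

The convergence of $u^\eps$ can fail to be strong (Remark~\ref{rem:weak}). It is strong for finitely many layers, and also for fields such as the Cantor staircase with its usual approximations.

\begin{theorem}[strong convergence]\label{thm:strong}
In Theorem~\ref{thm:main}, suppose that $P$ is smooth on an open set $O\subset\bigcup_i\Omega_i$ of full measure, that on each compact interval of $O$ the function $P^\eps-P$ is constant for small $\eps$, and that all the $P^\eps$ are constant on two fixed half-lines $(-\infty,-R)$ and $(R,\infty)$. If $u_0^\eps\to u_0$ in $L^1_{loc}(\R)$, then $u^\eps\to u$ in $C([0,T];L^1_{loc}(\R))$ for all $T$. Moreover $\partial_tU+H(x,u)=0$ a.e., and $u$ is a Kruzhkov entropy solution over each interval of $O$ on which $P$ is constant.
\end{theorem}

In the setting of \cite{C} we thus have strong convergence for all data, without (H1) or (H2). Corollary~\ref{cor} checks that the limit is the one of \cite{C} whenever the latter applies. Our last theorem shows that the conditions in (B) and (C) are sharp.

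\begin{theorem}[optimality]\label{thm:no}
Let $N=1$. Say that \emph{there is no limit} for $P$ if, for some constant initial saturation and for every family of layered fields with $\|P^\eps-P\|_\infty\le\eps^2$, the saturations $u^\eps$ do not converge in the sense of distributions. In each case below there is no limit for some field $P$, constant on $(-\infty,0)$ and on $(1,\infty)$, of the stated kind.
\begin{itemize}
\item[\rm(i)] {\rm(M)} fails. Then $P$ can be a pure jump function of bounded variation.
\item[\rm(ii)] {\rm(L)} fails, and $f$ is replaced by a suitable $f^\sigma$. Then $P$ can be Lipschitz continuous.
\item[\rm(iii)] {\rm(L)} holds and $q>0$. Then $P$ can have any prescribed modulus of continuity $\omega$ such that $\omega(r)/r\to\infty$ as $r\to0$.
\end{itemize}
\end{theorem}

Replacing $f$ by $f^\sigma$ changes the intensity of gravity and does not affect (L). Hence, for one rock, the limit exists for all singular fields of bounded variation if and only if (M) holds. It exists for all fields of bounded variation and all intensities of gravity if and only if (L) holds.

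\subsection{organization of the paper}

Section~\ref{sec:app} solves \eqref{Pe} by the implicit Euler scheme. Section~\ref{sec:conv} proves Theorems~\ref{thm:main} and~\ref{thm:strong}. Section~\ref{sec:one} returns to a single barrier, and Section~\ref{sec:no} proves Theorem~\ref{thm:no}.

Several ideas are borrowed. Passing to the limit in one Euler step and then using the Crandall--Liggett theorem is the strategy of \cite{GS}. Weak limits are identified through their primitives in \cite{BGS}, and Young measures \cite{DP} are used in \cite{C}. Testing with one level on each side of a point is akin to the treatment of Kirchhoff junctions by Lions and Souganidis \cite{LS}. Case (A) is close in spirit to \cite{AC2,GS}. The main contributions are cases (B) and (C) and Theorem~\ref{thm:no}.

\section{The approximate problem}\label{sec:app}

In this section we fix $\eps\in(0,1]$ and a layered field $Q$. We denote by $\Pi$ the projection of $\R$ onto $[0,1]$.

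\subsection{saturation profiles}

\begin{definition}\label{def:pair}
An \emph{$\eps$-pair} consists of $u:\R\to[0,1]$ and a Lipschitz function $F$ on $\R$ with the following properties. On each layer, $\varphi(u)$ is $C^1$ up to the endpoints and
\begin{equation}\label{flux}
F=f(u)-g(u)Q'-\eps\,\varphi(u)'.
\end{equation}
At each break point $x$, there is $\pi\in\R$ such that
\begin{equation}\label{trans}
u(x^\pm)=\Pi\big((\pi-Q(x^\pm))/\eps\big).
\end{equation}
\end{definition}

Condition \eqref{trans} says that the two graphs of capillary pressure share the value $\pi$, as in \cite{BLS,CGP}. If $Q$ jumps upward by more than $\eps$, it reduces to ``$u(x^-)=1$ or $u(x^+)=0$''. The substitution
\begin{equation}\label{sym}
(u,F,P,Q,f,g)\mapsto\big(1-u,\ q-F,\ -P,\ -Q,\ q-f(1-\cdot),\ g(1-\cdot)\big)
\end{equation}
preserves $\eps$-pairs, admissible pairs and all the hypotheses of Theorem~\ref{thm:main}. It exchanges $B^+$ with $B^-$, and descending with ascending.

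Let $(u,F)$ be an $\eps$-pair and $p=Q+\eps u$. The sign of the one-sided derivatives of $\varphi(u)$ in \eqref{flux} gives, at every $x$,
\begin{equation}\label{ends}
u(x^+)=0\ \Rightarrow\ F(x)\le0,\qquad u(x^-)=1\ \Rightarrow\ F(x)\le q .
\end{equation}
In \eqref{trans}, $u(x^-)<1$ implies $\pi\le p(x^-)$, and $u(x^+)>0$ implies $\pi\ge p(x^+)$. Hence
\begin{equation}\label{jump}
u(x^-)<1\ \text{ and }\ u(x^+)>0\quad\Rightarrow\quad p(x^+)\le p(x^-).
\end{equation}

\begin{lemma}\label{lem:mono}
If $f^\sigma(u(x^\pm))<F(x)$ for all $x$ in an open interval $I$, then $p(x)-\sigma x$ is nonincreasing on $I$.
\end{lemma}

\begin{proof}
Since $f^\sigma(0)=0$ and $f^\sigma(1)=q$, \eqref{ends} gives $u(x^+)>0$ and $u(x^-)<1$ throughout $I$. By \eqref{jump}, $p$ has no upward jump. Inside the layers we have $0<u<1$, so $u$ is $C^1$ and $p'=(f(u)-F)/g(u)<\sigma$.
\end{proof}

The next lemma involves $Q$ only through its increments, up to an error of order $\eps$. This is what allows rough fields.

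\begin{lemma}\label{lem:way}
Let $I$ be an open interval in one rock and $[s,s']\subset[0,1]$. Assume that $f^\sigma<F(x)$ on $[s,s']$ for all $x\in I$, and that
\[
Q(z)-Q(y)\ge\sigma(z-y)-\eta\eps\quad\text{for }y<z\text{ in }I,\qquad\text{where }0\le3\eta<s'-s.
\]
If $y<z$ belong to $I$ and $u(y)\le s$, then $u(z)<s'$.
\end{lemma}

\begin{proof}
By \eqref{jump}, the upward jumps of $u$ in $I$ are at most $\eta$. Suppose that $u(z)\ge s'$. Let $z'=\inf\{x>y:u(x)\ge s'\}$ and $y'=\sup\{x<z':u(x)\le s\}$. Then $u(z'^-)\ge s'-\eta$, $y'<z'$, $u(y'^+)\le s+\eta$, and $s<u<s'$ on $(y',z')$. Lemma~\ref{lem:mono} on $(y',z')$ yields $u(z'^-)-u(y'^+)\le\eta$. So $s'-s\le3\eta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bound}
If $|F'|\le1/\lambda$ with $\lambda\in(0,1]$, then $\|F\|_\infty\le C\lambda^{-1/2}$, where $C$ depends only on the rocks and on a bound for $\|Q\|_\infty$.
\end{lemma}

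\begin{proof}
Let $c_0$ bound all the $|f_i|$ and $g_i$. Suppose that $F(x)=2m$ with $m>2c_0$. Then $F>m$ on $(x,x+\lambda m)$, and Lemma~\ref{lem:mono} applies there with $\sigma=-m/(2c_0)$. So $\lambda m^2/(2c_0)$ is at most the oscillation of $p$, which is at most $2\|Q\|_\infty+1$. The lower bound follows from \eqref{sym}.
\end{proof}

\subsection{comparison principles}

Let $(u,F)$ and $(v,G)$ be two $\eps$-pairs.

\begin{lemma}\label{lem:cross}
If $F>G$ on an open interval $I$, there is $y\in[-\infty,\infty]$ such that, break points excepted, $u>v$ on $I\cap\{x<y\}$ and $u<v$ on $I\cap\{x>y\}$.
\end{lemma}

\begin{proof}
At a zero of $d=\varphi(u)-\varphi(v)$ in a closed layer, $\eps d'=G-F<0$. So once $d\le0$, it stays negative in $I$ up to and including the right endpoint $x$ of the layer. The strict inequality $u(x^-)<v(x^-)$ orders the two values of $\pi$ in \eqref{trans}. Hence $u(x^+)\le v(x^+)$, and the argument continues in the next layer.
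\end{proof}

\begin{proposition}\label{prop:comp}
Let $U,V$ be primitives of $u,v$. For $\lambda>0$ put $Z=U+\lambda F$, $Y=V+\lambda G$, $h=Z'$ and $k=Y'$. Then, for all $\alpha<\beta$,
\begin{gather}
\max_{[\alpha,\beta]}(V-U)\le\max\Big\{\max_{[\alpha,\beta]}(Y-Z),\ (V-U)(\alpha),\ (V-U)(\beta)\Big\},\label{loc}\\
\sup_\R(V-U)\le\sup_\R(Y-Z).\label{sup}
\end{gather}
Let $\psi\ge0$ be smooth, belong to $W^{2,1}(\R)$, and be constant on an interval containing the break points and the support of $Q'$. Then, with $C$ depending only on the rocks,
\begin{equation}\label{kato}
\int(u-v)^+\psi\le\int(h-k)^+\psi+C\lambda\int(u-v)^+(|\psi'|+|\psi''|).
\end{equation}
\end{proposition}

\begin{proof}
Let $D=V-U=Y-Z+\lambda(F-G)$. On an interval where $D>Y-Z$, Lemma~\ref{lem:cross} shows that $D$ is first strictly decreasing and then strictly increasing. So it has no local maximum there, which proves \eqref{loc}.

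Suppose that $D(x_0)>\sup(Y-Z)$. By the same argument, $D$ is monotone and at least $D(x_0)$ on a half-line. There $F-G$ has a positive lower bound, and $u-v$ is integrable since $D$ is bounded above. But far away $F-G=f(u)-f(v)-\eps(\varphi(u)-\varphi(v))'$ has bounded primitives. This contradiction proves \eqref{sup}.

Let $E$ be the open set formed by the points of the layers where $u>v$, and by the break points on both sides of which $u>v$. By Lemma~\ref{lem:cross}, applied also with the two pairs exchanged, $F\ge G$ at the right endpoint of each component of $E$ and $F\le G$ at its left endpoint. Hence $\int_E((F-G)\psi)'\ge0$. Since $u-v+\lambda(F-G)'=h-k$, we get
\begin{equation}\label{kato0}
\int(u-v)^+\psi\le\int(h-k)^+\psi+\lambda\int_E(F-G)\psi'.
\end{equation}
Where $\psi'\ne0$, we have ${\bf1}_E(F-G)={\bf1}_E(f(u)-f(v))-\eps\big((\varphi(u)-\varphi(v))^+\big)'$. An integration by parts gives \eqref{kato}.
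\end{proof}

Fix a smooth $\chi>0$, nonincreasing in $|x|$, equal to $1$ on $[-1,1]$ and to $e^{-|x|}$ for large $|x|$. Let $\|\cdot\|_R$ be the norm of $X_R=L^1(\R,\chi(x/R)dx)$. If $R\ge1$ and $[-R,R]$ contains the break points and the support of $Q'$, then \eqref{kato} gives
\begin{equation}\label{weight}
(1-C\lambda/R)\,\|(u-v)^+\|_R\le\|(h-k)^+\|_R,\qquad\text{and, as }R\to\infty,\qquad\int(u-v)^+\le\int(h-k)^+.
\end{equation}

\subsection{construction of the solution}

\begin{lemma}\label{lem:exist}
For $Z\in\Uu$ and $\lambda\in(0,1]$, there is a unique $U=J^\eps_\lambda Z\in\Uu$ such that $U+\lambda F=Z$ with $(U',F)$ an $\eps$-pair.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{sup}. Let $h=Z'$ and $\delta=1/n$. On $[-n,n]$ consider the system
\[
\pi'=\frac{f(u)-F}{g(u)+\delta},\qquad F'=\frac{h-u}\lambda,\qquad u=\Pi\Big(\frac{\pi-Q}\eps\Big),
\]
with $\pi(-n)=\inf Q$ and $F(-n)=s$. Its right-hand side is locally Lipschitz in $(\pi,F)$ and has linear growth. Since $\pi(n)\to\mp\infty$ as $s\to\pm\infty$, we can choose $s$ so that $\pi(n)=\inf Q$.

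On a component of $\{\pi<\inf Q\}$ we have $u=0$ and $\pi''=-h/(\lambda\delta)\le0$, while $\pi=\inf Q$ at both ends. So this set is empty. On a component of $\{\pi>\sup Q+\eps\}$ the function $\pi$ is convex, so that set is empty too. Thus $\pi$ is bounded uniformly in $n$.

On each layer, the bounded function $\theta=\eps\varphi(u)+\delta(\pi-Q)$ satisfies
\[
\theta'=f(u)-F-(g(u)+\delta)Q'.
\]
Integrating over a fixed interval and using $|F'|\le1/\lambda$, we see that $F$ is locally bounded uniformly in $n$. Along a subsequence, $F$, $\theta$ and hence $u$ converge locally uniformly on each closed layer, and $\pi$ converges at the break points. The limit is an $\eps$-pair with $u+\lambda F'=h$. Take $U=Z-\lambda F$.
\end{proof}

We use the Crandall--Liggett theorem \cite{CL} in the following form. Let $A$ be an operator in a Banach space such that $A+\mu I$ is accretive for some $\mu\ge0$, and such that the range of $I+\lambda A$ contains $\ol{D(A)}$ for small $\lambda$. For $z\in\ol{D(A)}$, the iterates $(I+\lambda A)^{-\lfloor t/\lambda\rfloor}z$ converge as $\lambda\to0$, locally uniformly in $t$, to a semigroup $S(t)z$. For $z\in D(A)$, $s,t\le T$ and large $n$,
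\begin{equation}\label{CL}
\|(I+\tfrac tnA)^{-n}z-S(t)z\|\le Cn^{-1/2}\|Az\|,\qquad\|S(t)z-S(s)z\|\le C|t-s|\,\|Az\|,
\end{equation}
where $C$ depends only on $\mu$ and $T$.

Let $U_0\in\Uu$. By \eqref{sup} and Lemma~\ref{lem:exist}, the theorem applies with $\mu=0$ to the operator $U-U_0\mapsto F$ in the space of bounded continuous functions. By Lemma~\ref{lem:bound}, $J^\eps_\rho U_0$ is within $C\rho^{1/2}$ of $U_0$ and has flux at most $C\rho^{-1/2}$. We can therefore define the \emph{solution of} \eqref{Pe} by
\[
U^\eps(\cdot,t)=\lim_{n\to\infty}(J^\eps_{t/n})^nU_0,\qquad u^\eps=\partial_xU^\eps .
\]
Apply \eqref{CL} to $J^\eps_\rho U_0$, with $\rho=n^{-1/2}$ and then $\rho=\min(1,|t-s|)$. This gives
\begin{equation}\label{unif}
\|(J^\eps_{t/n})^nU_0-U^\eps(\cdot,t)\|_\infty\le Cn^{-1/4},\qquad\|U^\eps(\cdot,t)-U^\eps(\cdot,s)\|_\infty\le C|t-s|^{1/2}.
\end{equation}
Here $C$ depends only on $T$, the rocks and a bound for $\|Q\|_\infty$.

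By \eqref{weight}, the theorem also applies to $u\mapsto F'$ in $X_R$, with $\mu$ independent of $\eps$. The domain contains every smooth $u:\R\to[0,1]$ compactly supported in the union of the open layers. So for every datum the discrete saturations converge to $u^\eps$ in $X_R$. In particular $\partial_tU^\eps+f(u^\eps)-g(u^\eps)Q'=\eps\partial_x\varphi(u^\eps)$ in each layer.

\begin{proposition}\label{prop:bf}
Let $\Omega_1=(-\infty,0)$, $\Omega_2=(0,\infty)$ and $Q=P_i$ in $\Omega_i$, with $P_2-P_1>\eps$. Every bounded flux solution in the sense of \cite{C} coincides with $u^\eps$.
\end{proposition}

\begin{proof}
A bounded flux solution is a weak solution on $\R\times\R_+$ such that $\partial_x\varphi_i(u)$ lies in $L^\infty\cap L^2_{loc}(\R_+;L^2(\Omega_i))$, and such that $u(0^-,t)=1$ or $u(0^+,t)=0$ for a.e.\ $t$. By \cite[Proposition 2.3]{C}, two of them satisfy
\[
\partial_t|u-v|+\partial_x\big(\operatorname{sign}(u-v)(f(u)-f(v))-\eps\partial_x|\varphi(u)-\varphi(v)|\big)\le0
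\]
across the interface and up to $t=0$. Hence $\|u(t)-v(t)\|_R\le e^{Ct}\|u_0-v_0\|_R$. Our solutions obey the same estimate. So it suffices to show that $u^\eps$ is a bounded flux solution when $u_0$ is smooth with compact support in $\R\setminus\{0\}$.

Let $(u^j,F^j)$ be the Euler iterates. Comparing successive iterates in \eqref{sup} and \eqref{weight} gives $\|F^j\|_\infty\le\|F^0\|_\infty$ and $\|(F^j)'\|_1\le\|(F^0)'\|_1$. So $\varphi_i(u^j)'$ is bounded in $L^\infty(\Omega_i)$. It is bounded in $L^2(\Omega_i)$ too, as one sees by multiplying \eqref{flux} by $\varphi_i(u^j)'$ and integrating by parts. The iterates thus converge locally uniformly on each $\ol\Omega_i$. The bounds, the interface condition and the weak formulation all pass to the limit.
\end{proof}

\section{Convergence}\label{sec:conv}

From now on $Q=P^\eps$ satisfies \eqref{approx}.

\subsection{convergence towards an admissible pair}

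\begin{proposition}\label{prop:adm}
Let $(u^\eps,F^\eps)$ be $\eps$-pairs with $|(F^\eps)'|\le1/\lambda$. Along a subsequence of any sequence $\eps\to0$, $F^\eps\to F$ locally uniformly and $u^\eps\to u$ weak-star, where $(u,F)$ is admissible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bound} we may assume that $F^\eps\to F$, with $F$ bounded and Lipschitz, and that $u^\eps$ generates a Young measure $(\nu_x)$ with barycenter $u$. Let $\ul u(x)$ and $\ol u(x)$ be the minimum and the maximum of the support of $\nu_x$. By \eqref{sym}, it is enough to prove one half of each condition.

\emph{Proof of} (E1). Fix rational numbers $w\in[0,1]$ and $\rho,\gamma>0$. Let $E$ be a bounded measurable set of points $x\in\bigcup_i\Omega_i$ at which $P'(x)$ exists and
\[
f^{P'(x)-\gamma}<F(x)\quad\text{on }[w-2\rho,w+2\rho]\cap[0,1].
\]
Fix $x\in E$ and $R>0$, and put $\sigma=P'(x)-\gamma$ and $I_\eps=(x-R\eps,x+R\eps)$. By \eqref{approx}, uniformly for $y<z$ in $I_\eps$,
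\[
P^\eps(z)-P^\eps(y)=(\sigma+\gamma)(z-y)+o(\eps).
\]
Suppose that $|u^\eps-w|\le\rho$ at two points $y<z$ of $I_\eps$, with $\eps$ small. By Lemma~\ref{lem:way}, $u^\eps$ can cross neither $[w+\rho,w+2\rho]$ nor $[w-2\rho,w-\rho]$ upward. Hence $|u^\eps-w|\le2\rho$ on $[y,z]$. Lemma~\ref{lem:mono} then gives $\gamma(z-y)\le\eps+o(\eps)\le2\eps$.

Let $\chi_\eps$ be the indicator function of $\{|u^\eps-w|\le\rho\}$, and let $m_\eps(x)$ be its mean over $I_\eps$. We have shown that $\limsup m_\eps\le1/(\gamma R)$ on $E$. The continuity of the translations of ${\bf1}_E$ in $L^1$ gives $\int_E(\chi_\eps-m_\eps)\to0$. By Fatou's lemma, and since $R$ is arbitrary, $\int_E\chi_\eps\to0$. So $\nu_x((w-\rho,w+\rho))=0$ for a.e.\ $x\in E$. Letting $w,\rho,\gamma$ vary, we find that $H(x,\cdot)\ge F(x)$ on the support of $\nu_x$ at almost every point of differentiability. The opposite inequality is symmetric.

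\emph{Proof of} (E2). If $F(x)>q$, then for $\sigma$ large all the $f_i^\sigma$ are less than $F(x)$ on $[0,1]$. Lemma~\ref{lem:mono} applies on a fixed neighborhood of $x$ for small $\eps$. So $P(y)-\sigma y$ is nonincreasing there, and $x\notin B^+$.

\emph{Proof of} (E3). Let $(w,w')$ be descending at $x$ for the flux $F(x)$, and suppose that both conclusions fail. In all three cases of Definition~\ref{def:desc}, $w$ is descending on the left. Take the corresponding $\sigma$. Choose $r,\rho>0$ so small that $P(y)-\sigma y$ is nondecreasing on $(x-r,x)$ and that $f^\sigma<\min_{[x-r,x+r]}F$ on $[w-\rho,w+\rho]\cap[0,1]$.

Since $P'\ge\sigma$ a.e.\ on $(x-r,x)$, (E1) shows that $\ul u$ avoids $[w-\rho,w+\rho]$ there. So there is $\alpha<x$ such that $\ul u<w-\rho$ on a subset of $(x-r,\alpha)$ of positive measure. For small $\eps$, $u^\eps$ then takes a value below $w-\rho$ in $(x-r,\alpha)$. In the same way, after reducing $r$ and $\rho$, there is $\beta>x$ such that $u^\eps$ takes a value above $w'+\rho$ in $(\beta,x+r)$. Lemma~\ref{lem:way} and \eqref{approx} give
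\[
u^\eps<w-\rho/2\ \text{ on }(\alpha,x),\qquad u^\eps>w'+\rho/2\ \text{ on }(x,\beta).
\]
In particular $u^\eps(x^-)<1$ and $u^\eps(x^+)>0$, and \eqref{jump} yields
\[
P(x^+)-P(x^-)+o(\eps)\le\eps(w-w'-\rho).
\]
This is impossible in cases (d1) and (d2).

In case (d3), for $r$ small, Lemma~\ref{lem:way} applies to both levels on the whole of $(x-r,x+r)$. So $w'<u^\eps<w$ on $(\alpha,\beta)$. By Lemma~\ref{lem:mono} with the slope $\sigma'$, letting $\eps\to0$, $P(y)-\sigma'y$ is nonincreasing on $(\alpha,\beta)$. This contradicts $\sigma'<\ol\sigma(x)$.
\end{proof}

\subsection{uniqueness of the admissible pair}

The key step is that a form of Lemma~\ref{lem:cross} holds between any two admissible pairs. These may come from different sequences $\eps\to0$. This is the only place where (M) and (L) are used.

\begin{lemma}\label{lem:key}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}. Let $(u,F)$ and $(v,G)$ be admissible, with $F(x)>G(x)$. Then $P$ is differentiable a.e.\ near $x$, and
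\begin{equation}\label{alt}
\ol v<\ul u\ \text{ a.e.\ on a left neighborhood of }x,\quad\text{or}\quad\ol u<\ul v\ \text{ a.e.\ on a right neighborhood of }x.
\end{equation}
\end{lemma}

\begin{proof}
Differentiability is in question only if $q=0$. In that case (E2) gives $x\notin B^+\cap B^-$, so near $x$ the field $P$ is monotone up to a linear function.

Fix $a\in(G(x),F(x))\setminus\{0,q\}$. By (E1), for a.e.\ $y$ near $x$,
\begin{equation}\label{sep}
H(y,\ul v)=H(y,\ol v)<a<H(y,\ul u)=H(y,\ol u).
\end{equation}
Below, ``on the left'' means a.e.\ on a left neighborhood of $x$, and likewise ``on the right''. Descending refers to the flux $F(x)$, and ascending to $G(x)$.

\medskip
\emph{Cases} (A) \emph{and} (B). Outside a null set, $H(y,\cdot)$ has uniform limits $h_\ell$ and $h_r$ as $y\to x^-$ and $y\to x^+$. Suppose that \eqref{alt} fails. By compactness, $(\ul u,\ol v)$ has an essential cluster value $(u_\ell,v_\ell)$ as $y\to x^-$ with $u_\ell\le v_\ell$. We have $h_\ell(u_\ell)=F(x)$ and $h_\ell(v_\ell)=G(x)$. So there is $w\in(u_\ell,v_\ell)$ with $h_\ell(w)=a$, and $\ul u<w<\ol v$ on a set of positive measure in every left neighborhood of $x$. Likewise there is $w'\in(0,1)$ with $h_r(w')=a$, and $\ul v<w'<\ol u$ on a set of positive measure in every right neighborhood. By (E3), the couple $(w,w')$ is neither descending nor ascending.

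Suppose that $P$ is smooth up to $x$ on each side. Since $G(x)<a<F(x)$, each of $w,w'$ is both descending and ascending on its own side. The couple is then descending if $P$ jumps upward, or if $P$ is continuous and $w\le w'$. It is ascending otherwise. This contradiction settles (A). It also settles (B) when $x\notin B^+\cup B^-$, since $P$ is then Lipschitz, hence constant, near $x$.

In case (B) with $x\in B^+\setminus B^-$, the singular measure $DP$ is bounded below near $x$ by a multiple of Lebesgue measure. So $P$ is nondecreasing near $x$, and $w,w'$ are descending on their sides. If $P$ jumps at $x$, (d1) holds. If not, $x$ lies inside a rock. Then (d2) holds if $w\le w'$, and otherwise (d3) holds with $\sigma<0$ small and $\sigma'$ large. This is again a contradiction. The case $x\in B^-\setminus B^+$ is symmetric.

Finally, if $x\in B^+\cap B^-$, then $P$ is not monotone, so (M) holds. By (E2), $0\le f(v_\ell)<f(u_\ell)\le q$ with $u_\ell<v_\ell$, which contradicts (M).

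\medskip
\emph{Case} (C) \emph{with $0<a<q$}. In each rock, $\Sigma_a$ tends to $-\infty$ at $0$ and to $+\infty$ at $1$. Apply (L) between the last point where $\Sigma_a=-n$ and the next point where $\Sigma_a=n$, and let $n\to\infty$. This shows that $\Sigma_a$ is nondecreasing. By \eqref{sep}, $\ol v<\ul u$ a.e.\ near $x$.

\medskip
\emph{Case} (C) \emph{with $a\notin[0,q]$ and $x\in B^+\cup B^-$}. By symmetry, let $x\in B^+$. Then $a<F(x)\le q$, so $G(x)<a<0$ and $x\notin B^-$. Thus $P(y)+Cy$ is nondecreasing near $x$ for some $C$, and the increments of $P$ are at least the integrals of $P'$.

In each rock adjacent to $x$, $\Sigma_a$ tends to $+\infty$ at $0$ and $1$. Let $m$ be its minimum. By \eqref{sep}, $0<\ol v<1$ and $P'>\Sigma_a(\ol v)\ge m$ a.e. So $P(y)-my$ is nondecreasing near $x$ in that rock. Let $w$ be the largest minimizer of $\Sigma_a$ for the rock on the left, and $w'$ the smallest minimizer for the rock on the right. At these levels $f^m=a<F(x)$. Hence $(w,w')$ is descending: by (d1) if $x$ is an interface, and otherwise by (d3), with $\sigma$ slightly below $m$ and $\sigma'$ large.

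Applying (L) between $w$ and the next point where $\Sigma_a=n$ shows that, on the left, $\Sigma_a$ is nondecreasing on $[w,1)$. Similarly, on the right it is nonincreasing on $(0,w']$. If $\ul u\ge w$ on the left, then $H(y,\cdot)>a$ on $[\ul u,1]$, so $\ol v<\ul u$. If $\ol u\le w'$ on the right, then $H(y,\cdot)>a$ on $[0,\ol u]$, so $\ol u<\ul v$. By (E3), one of these occurs.

\medskip
\emph{Case} (C) \emph{with $x\notin B^+\cup B^-$}. Now $P$ is Lipschitz near $x$, and $x$ lies inside a rock. Choose $\delta>0$ with $2\delta\|g\|_\infty<\min(F(x)-a,a-G(x))$. Put
\[
\sigma_1=\ul\sigma(x)-\delta,\qquad\sigma_2=\ol\sigma(x)+\delta,\qquad\mathcal D=\{f^{\sigma_1}\le a\},\qquad\mathcal A=\{f^{\sigma_2}\ge a\}.
\]
Since $a\ne0,q$, the sets $\mathcal D$ and $\mathcal A$ are disjoint compact subsets of $[0,1]$, and their union contains neighborhoods of $0$ and $1$. Call $\mathcal D$-block a maximal interval that has its endpoints in $\mathcal D$ and does not meet $\mathcal A$. Define $\mathcal A$-blocks in the same way. There are finitely many blocks, and the two kinds alternate. In the gap between two consecutive blocks, $\sigma_1<\Sigma_a<\sigma_2$, with the value $\sigma_1$ at the $\mathcal D$ end and $\sigma_2$ at the $\mathcal A$ end. By (L), $\Sigma_a$ is monotone on each gap.

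On a $\mathcal D$-block $K$ we have $f^{\sigma_2-2\delta}<F(x)$. So $(\max K,\min K)$ is descending by (d3). Symmetrically, $(\min K,\max K)$ is ascending for an $\mathcal A$-block. By (E3), we can give each block a type, left or right, with the following meaning:
\[
\begin{array}{c|cc}
&\text{left type}&\text{right type}\\\hline
\mathcal D\text{-block }K&\ul u\ge\max K\text{ on the left}&\ol u\le\min K\text{ on the right}\\
\mathcal A\text{-block }K&\ol v\le\min K\text{ on the left}&\ul v\ge\max K\text{ on the right}
\end{array}
\]
If all $\mathcal D$-blocks were of left type and all $\mathcal A$-blocks of right type, the block containing $1$ would contradict \eqref{sep}. With the opposite assignment, the block containing $0$ would do so. Hence two consecutive blocks have the same type. Let $[s,s']$ be the closed gap between them.

Suppose that the lower one is a $\mathcal D$-block, so that $\Sigma_a$ is nondecreasing on $[s,s']$. For the right type, $\ol u\le s<s'\le\ul v$ on the right. For the left type, $\ul u\ge s$ and $\ol v\le s'$ on the left. Then $\ul u\le\ol v$ would give $\Sigma_a(\ul u)\le\Sigma_a(\ol v)$, against \eqref{sep}, so $\ol v<\ul u$.

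Suppose that the lower one is an $\mathcal A$-block, so that $\Sigma_a$ is nonincreasing on $[s,s']$. For the left type, $\ol v\le s<s'\le\ul u$ on the left. For the right type, $\ul v\ge s$ and $\ol u\le s'$ on the right. Then $\ul v\le\ol u$ would give $\Sigma_a(\ul v)\ge\Sigma_a(\ol u)$, against \eqref{sep}, so $\ol u<\ul v$. Thus \eqref{alt} holds in every case.
\end{proof}

\begin{proposition}\label{prop:res}
For $Z\in\Uu$ and $\lambda\in(0,1]$, $J_\lambda Z$ exists and is unique. If $Z^\eps\in\Uu$ tends to $Z$ locally uniformly, then $J_\lambda^\eps Z^\eps\to J_\lambda Z$ locally uniformly.
\end{proposition}

\begin{proof}
In view of Proposition~\ref{prop:adm}, only uniqueness has to be proved. Let $U+\lambda F=V+\lambda G=Z$, with both pairs admissible. The function $D=F-G$ is bounded, and $\lambda D'=v-u$. Let $M$ be a Lipschitz constant of all the $f_i$ and $g_i$, and set
\[
m(x)=\int_0^x\frac{dy}{M(1+|P'(y)|)},
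\]
with $P'=0$ where it does not exist. Since $P'$ is integrable near $\pm\infty$, $|m|$ tends to infinity there.

Suppose that $D$ is positive somewhere. For small $\delta>0$, $D-\delta|m|$ attains its maximum at a point $x$ where $D(x)>\lambda\delta$. If the first alternative of \eqref{alt} holds, (E1) gives, a.e.\ on a left neighborhood of $x$,
\[
-\lambda D'=u-v\ge\ul u-\ol v\ge Dm'>\lambda\delta m'.
\]
So $D-\delta|m|$ is strictly decreasing on the left of $x$. With the second alternative it is strictly increasing on the right of $x$. Both contradict maximality. Hence $F\le G$, and exchanging the pairs gives $F=G$ and $U=V$.
\end{proof}

\subsection{the evolution problem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{unif} and Ascoli's theorem, $(U^\eps)$ is relatively compact for local uniform convergence. For fixed $t$ and $n$, Proposition~\ref{prop:res} gives $(J^\eps_{t/n})^nU_0^\eps\to(J_{t/n})^nU_0$. By \eqref{unif}, every cluster point $U$ satisfies
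\[
\|U(\cdot,t)-(J_{t/n})^nU_0\|_\infty\le Cn^{-1/4}.
\]
So the limit in Definition~\ref{def:lim} exists and is the only cluster point. The semigroup property passes to the limit because the data were allowed to depend on $\eps$. The $L^1$ estimate follows from \eqref{weight} by weak lower semicontinuity. The bounds on the crossing volume follow by summing (E2) over the time steps.
\end{proof}

Inequalities \eqref{loc} and \eqref{sup} pass to the limit as well. Thus, for two limit solutions, $\sup_x(V-U)$ is nonincreasing in time. Moreover, on a rectangle $[\alpha,\beta]\times[0,t]$, $V-U$ attains its extrema on the bottom or on the lateral sides.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Enlarge $R$ so that \eqref{weight} holds for all $\eps$. By this estimate and by density, we may assume that $u_0^\eps=u_0$ is smooth with compact support in $O$. For small $\eps$ its flux does not depend on $\eps$. By \eqref{CL} in $X_R$, the $u^\eps$ are then uniformly Lipschitz in time, and the $n$-th Euler iterate is within $Cn^{-1/2}$ of $u^\eps(\cdot,t)$. As $O$ has full measure, it suffices to show that, for each compact interval $I\subset O$ and each large $n$, this iterate is bounded in $BV(I)$ as $\eps\to0$.

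Consider one step $u+\lambda F'=h$, with $\lambda M\max_I|P''|\le1/2$. For $x\in I$, the map $\kappa\mapsto\kappa-\lambda g(\kappa)P''(x)$ is an increasing bi-Lipschitz bijection of $[0,1]$. Let $\tilde h(x)$ be the preimage of $h(x)$, so that $TV_I(\tilde h)\le2\,TV_I(h)+C_I$. Let $(\alpha,\beta)$ be a component of $\{u>\kappa\}$ that does not reach the ends of $I$. By \eqref{flux}, $F-H(\cdot,\kappa)$ is nonpositive at $\alpha$ and nonnegative at $\beta$. Therefore
\[
0<\int_\alpha^\beta(u-\kappa)\le\int_\alpha^\beta\big(h-\kappa+\lambda g(\kappa)P''\big),
\]
and $\tilde h>\kappa$ on a subset of $(\alpha,\beta)$ of positive measure. The same holds with reversed signs for $\{u<\kappa\}$. So $u-\kappa$ has at most two more sign changes in $I$ than $\tilde h-\kappa$. Integrating in $\kappa$ gives $TV_I(u)\le TV_I(\tilde h)+2$. The required bound follows by induction on the steps.

The equation for $U$ now passes to the limit. Where $P$ is constant, the proof of \eqref{kato0} applies to $(v,G)=(\kappa,f(\kappa))$, in either order, with test functions supported there. Summing over the time steps and letting $\lambda\to0$ and then $\eps\to0$, we obtain the entropy inequalities of \cite{K}.
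\end{proof}

\begin{remark}[dense barriers]\label{rem:weak}
Let $N=1$, let $f$ satisfy (H1), and let $P=\sum_k2^{-k}{\bf1}_{[r_k,\infty)}$ with $(r_k)$ dense in $\R$. Then $P'=0$ a.e.\ and $B^+=\R$. By (E1) and (E2), every admissible pair satisfies $F=\min(f(u),q)$. The barriers thus change the flux function itself, and forbid all counter-current flow.

If $q=0$, nothing moves and $u(\cdot,t)=u_0$. Take for $P^\eps$ partial sums of the series. By \eqref{trans}, the jumps of $\eps\varphi(u)$ in any $\eps$-pair add up to at most $C\sum_k\min(\eps,2^{-k})$, which tends to $0$. So \eqref{flux} gives $f(u^\eps)+\partial_tU^\eps\to0$ in distributions, that is, $f(u^\eps)\to0$. For $u_0\equiv1/2$ we have $f(u)>0$, and the convergence of $u^\eps$ is not strong.
\end{remark}

\section{The case of a single barrier}\label{sec:one}

Let $\Omega_1=(-\infty,0)$, $\Omega_2=(0,\infty)$, and $P^\eps=P=P_i$ in $\Omega_i$, with $P_1<P_2$. Put $\Phi_i^\pm(u,\kappa)=\pm{\bf1}_{\{\pm(u-\kappa)>0\}}(f_i(u)-f_i(\kappa))$. The entropy solution in $\Omega_i$ with boundary value $\gamma$ is the unique function \cite{V} such that, for all $\kappa\in[0,1]$ and all test functions $\psi\ge0$ on $\ol\Omega_i\times\R_+$,
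\begin{equation}\label{dir}
\int_0^\infty\!\!\!\int_{\Omega_i}\big((u-\kappa)^\pm\partial_t\psi+\Phi_i^\pm(u,\kappa)\partial_x\psi\big)+\int_{\Omega_i}(u_0-\kappa)^\pm\psi(\cdot,0)+M(\gamma-\kappa)^\pm\!\int_0^\infty\!\psi(0,\cdot)\ge0 .
\end{equation}
The limit in \cite[Theorem 3.6]{C} is defined by \eqref{dir} with $\gamma=1$ in $\Omega_1$ and $\gamma=u_2^\star$ in $\Omega_2$. The following corollary contains that theorem.

\begin{corollary}\label{cor}
For every measurable $u_0:\R\to[0,1]$, $u^\eps\to u$ in $C([0,T];L^1_{loc}(\R))$. If $1-u_0\in L^1(\R)$, then $u^\eps-u\to0$ in $C([0,T];L^1(\R))$. If $f_1\ge0$, then $u$ is in $\Omega_1$ the entropy solution with boundary value $1$. If {\rm(H1)} holds and $u_0\ge u_i^\star$ in $\Omega_i$, then $u$ is in $\Omega_2$ the entropy solution with boundary value $u_2^\star$.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:strong}. For the second, compare with the $\eps$-pair $(1,q)$ in \eqref{kato}, using $\psi=\chi(\cdot/R')-\chi(\cdot/R)$ and letting $R'\to\infty$. This shows that the tails of $1-u^\eps$ are small uniformly in $\eps$ and $t\le T$.

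Let $\eps<P_2-P_1$, and consider one Euler step. Since $u(0^-)=1$ or $u(0^+)=0$, \eqref{ends} gives
\[
F(0)\le q,\qquad\text{and}\qquad F(0)\le0\ \text{ if }u(0^-)<1.
\]
Repeat the proof of \eqref{kato0} in $\Omega_i$ with the constant $\kappa$. A component of $\{\pm(u-\kappa)>0\}$ that ends at $0$ adds a term $\lambda b\,\psi(0)$ to the right-hand side.

For $i=1$ and the sign $-$, we have $b=F(0)-f_1(\kappa)$ and $u(0^-)\le\kappa$. So $b\le0$ if $f_1\ge0$, and \eqref{dir} follows in the limit with $\gamma=1$. For the sign $+$, \eqref{dir} follows from the interior entropy inequality by cutting off $\psi$ near $0$, because $|\Phi_1^+|\le M(1-\kappa)$.

For $i=2$, (H1) gives
\[
b\le(F(0)-f_2(\kappa))^\pm\le M(u_2^\star-\kappa)^\pm+\big(q-F(0)\big).
\]
The terms $\lambda(q-F(0))$ are nonnegative. Their sum up to time $T$ tends to $qT+U(0,T)-U_0(0)$ as $\lambda\to0$ and then $\eps\to0$. If $u_0\ge u_1^\star$ in $\Omega_1$, then \eqref{dir} with $\kappa=u_1^\star$ gives $u\ge u_1^\star$ there. So $\partial_tU=-f_1(u)\le-q$ in $\Omega_1$. As $U$ is continuous, the sum tends to $0$. This proves \eqref{dir} with $\gamma=u_2^\star$.
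\end{proof}

\section{Fields for which there is no limit}\label{sec:no}

In this section $N=1$. We superpose perturbations of decreasing size, each of which reverses the macroscopic effect of the previous one.

\subsection{two preliminary constructions}

\emph{Reduction to layered fields.} Fix a constant $u_0$, the datum $U_0(x)=u_0x$, and $T>0$. Let $R=MT+1$ and $K=[-R,2]\times[0,T]$. Starting from $P_0=0$, we shall construct piecewise affine fields $P_n$, constant on $(-\infty,0)$ and on $(1,\infty)$. At each stage $\|P_n-P_{n-1}\|_\infty$ can be taken as small as we wish. Let $U_n$ be the limit solution for $P_n$. We claim that it suffices to show that $(U_n)$ does not converge in $C(K)$.

By Theorem~\ref{thm:main} in case (A), there is $\delta_n\in(0,1/n]$ with the following property. If $\eps\le\delta_n$ and $Q$ is layered with $\|Q-P_n\|_\infty\le\delta_n\eps$, then the solution of \eqref{Pe} for $Q$ is within $1/n$ of $U_n$ on $K$. Put $\eps_n=\delta_n/2$. Take the later increments so small that $P=\lim P_n$ satisfies $\|P-P_n\|_\infty\le\eps_n^2$ for all $n$. If $\|P^\eps-P\|_\infty\le\eps^2$, then $\|U^{\eps_n}-U_n\|_{C(K)}\le1/n$.

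By Theorem~\ref{thm:strong} and the finite speed of propagation of entropy solutions \cite{K}, $U_n(-R,t)=-u_0R-f(u_0)t$ for $t\le T$. This does not depend on $n$. If $u^\eps$ converged in distributions, then $U^\eps(x,t)-U^\eps(-R,t)$ would converge in $C(K)$ by equicontinuity, and so would $U_n$. This proves the claim.

\medskip
\emph{Steady states.} If $(u,c)$ is admissible with $c$ constant, and $W'=u$, then $W-ct$ is a limit solution. For a continuous piecewise affine field we build such pairs with $\ul u=u=\ol u$ constant on each layer. At a kink with slopes $\sigma_\ell,\sigma_r$, the states $u_\ell,u_r$ are linked by one of two rules.
\begin{itemize}
\item \emph{Forward rule}: $u_r$ is the equilibrium reached from $u_\ell$ by the flow $\dot w=f^{\sigma_r}(w)-c$.
\item \emph{Backward rule}: $u_\ell$ is the equilibrium reached from $u_r$ by the flow $\dot w=c-f^{\sigma_\ell}(w)$.
\end{itemize}
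We start from a root of $f=c$ in the first or the last layer respectively. Then (E1) and (E2) hold, and (E3) is immediate inside the layers.

At a kink, suppose that $(w,w')$ is descending, with $u_\ell<w$ and $u_r>w'$. The forward flow cannot cross upward a level that is descending on the right. The backward flow cannot cross downward a level that is descending on the left. This excludes (d2). In case (d3) it puts both $u_\ell$ and $u_r$ in $(w',w)$. That is impossible, since $f^{\max(\sigma_\ell,\sigma_r)}<c$ there. Ascending couples are symmetric, so the pair is admissible.

\subsection{proof of Theorem~\ref{thm:no}}

For (i) and (ii) we find levels $s_1<s_2$, fluxes $a<b$, and a steady state $W_n$ for each $P_n$, with $W_n(0)=0$, such that
\begin{equation}\label{table}
\begin{array}{llll}
n\text{ even:}&\text{flux }a,&W_n'>s_2\text{ on }(-\infty,0),&W_n'<s_1\text{ on }(1,\infty);\\
n\text{ odd:}&\text{flux }b,&W_n'<s_1\text{ on }(-\infty,0),&W_n'>s_2\text{ on }(1,\infty).
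\end{array}
\end{equation}
This is enough. Indeed, take $u_0=s_1$ and $T=3/(b-a)$. For even $n$ we have $U_0\ge W_n-1$, so $U_n(0,T)\ge-aT-1$. For odd $n$ we have $U_0\le W_n+1$, so $U_n(0,T)\le-bT+1=-aT-2$. Thus $(U_n)$ does not converge.

\medskip
{\bf The case (i).} Since (M) fails, there are $s_1<s_2$ and $0<a<b<q$ with $f(s_2)<a<b<f(s_1)$. Obtain $P_n$ from $P_{n-1}$ by adding a jump at $1/n$ of size at most $2^{-n}$, upward for even $n$ and downward for odd $n$.

Let $c=a$ for even $n$ and $c=b$ for odd $n$. The smallest root of $f=c$ is below $s_1$ and the largest is above $s_2$. On $(1,\infty)$ take the one required by \eqref{table}. On every other layer, take the largest root if the jump at its right end is upward, and the smallest if it is downward.

Conditions (E1) and (E2) hold. At an upward jump there is no ascending couple. A level $w$ descending on the left has $f(w)<c$, so it lies below the largest root, and (E3) holds. Downward jumps are symmetric. The leftmost jump is the $n$-th, which gives \eqref{table}.

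\medskip
{\bf The case (ii).} Let (L) fail for the flux $a$ on $[s_0,s_3]$. Suppose first that $\Sigma_a(s_0)>\Sigma_a(s_3)$. There are $s_0<s_1<s_2<s_3$ with $\Sigma_a(s_1)<\Sigma_a(s_2)$. Replacing $f$ by $f^\sigma$ subtracts $\sigma$ from $\Sigma_a$, so we may assume that $\Sigma_a(s_1)<0<\Sigma_a(s_2)$. Choose slopes such that
\[
\max_{[s_1,s_3]}\Sigma_a<\sigma_{\rm even}<\Sigma_a(s_0),\qquad\Sigma_a(s_3)<\sigma_{\rm odd}<\min_{[s_0,s_2]}\Sigma_a .
\]
Choose $b>a$ so close to $a$ that all these inequalities hold for $\Sigma_b$ too.

Obtain $P_n$ by adding a continuous ramp of slope $\sigma_{\rm even}$ or $\sigma_{\rm odd}$, according to the parity of $n$, on a short interval starting at $1-1/n$. The intervals are taken disjoint, so $P$ is Lipschitz. Use the forward rule, starting from a root of $f=a$ in $(s_2,s_3)$ for even $n$, and from a root of $f=b$ in $(s_0,s_1)$ for odd $n$. For each of the three slopes, the flow leaves $(s_0,s_3)$ invariant. On the last ramp the state is below $s_1$ for even $n$, and above $s_2$ for odd $n$. It stays so on the last layer, because the flow of slope $0$ points downward at $s_1$ and upward at $s_2$. This is \eqref{table}.

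If $\Sigma_a(s_0)<\Sigma_a(s_3)$, arrange instead that $\Sigma_a(s_1)>0>\Sigma_a(s_2)$, and take
\[
\max_{[s_0,s_2]}\Sigma_a<\sigma_{\rm even}<\Sigma_a(s_3),\qquad\Sigma_a(s_0)<\sigma_{\rm odd}<\min_{[s_1,s_3]}\Sigma_a .
\]
Let the $n$-th ramp end at $1/n$. Use the backward rule, starting on $(1,\infty)$ from a root in $(s_0,s_1)$ for even $n$, and in $(s_2,s_3)$ for odd $n$. The same reasoning gives \eqref{table}.

\medskip
{\bf The case (iii).} As seen in Lemma~\ref{lem:key}, $\Sigma_c$ is nondecreasing for $0<c<q$. So $f^{-1}(c)$ is an interval, and it is a single point for all but countably many such $c$. Choose $0<a<b<q$ with unique preimages $s_a<s_b$. Take $u_0=s_a$ and $T=1$. Put $\theta_n=s_a$ for even $n$ and $\theta_n=s_a/2$ for odd $n$.

Obtain $P_n$ by adding on $[0,1]$ a sawtooth of period $1/k_n$, vanishing at $0$ and $1$. Its slope is $\Lambda_n/\theta_n$ on a fraction $\theta_n$ of each period and $-\Lambda_n/(1-\theta_n)$ on the rest, where $\Lambda_n=n+\|P_{n-1}'\|_\infty$. For $k_n\ge n$ large enough, the sawtooth is as small as we wish and has modulus of continuity $2^{-n}\omega$, because $\omega(r)/r\to\infty$. So $P$ has modulus $\omega$.

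Build $W_n$ by the backward rule, with flux $a$ for even $n$ and $b$ for odd $n$, and with $W_n(0)=0$. The backward flow leaves $[0,1]$ invariant. Outside $[0,1]$ the state is $s_a$ or $s_b$ respectively. For $0<c<q$, the roots of $f^\sigma=c$ tend to $1$ as $\sigma\to+\infty$ and to $0$ as $\sigma\to-\infty$. Now $P_n'\ge n$ on a fraction $\theta_n$ of each period and $P_n'\le-n$ on the rest. Hence $W_n(x)-\theta_nx\to0$ uniformly on $[0,1]$.

Along even $n$, it follows that $W_n\to U_0$ and $U_n\to U_0-at$ uniformly. Along odd $n$, $W_n-U_0$ tends to a function $D$ with slope $-s_a/2$ on $(0,1)$ and slope $s_b-s_a>0$ on $(1,2)$. Suppose that $(U_n)$ converged in $C(K)$. The minimum principle for $W_n-bt-U_n$ on $[0,2]\times[0,t]$ would give, along odd $n$,
\[
D(1)-(b-a)t\ge\min\big\{D(1),\ D(0)-(b-a)t,\ D(2)-(b-a)t\big\}.
\]
This is false for $t>0$, since $D(1)<D(0)$ and $D(1)<D(2)$.\qed

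\section{Conclusion}

The model in which the capillary pressure depends only on space has a well-defined meaning far beyond a single interface. For the usual mobilities, every field of bounded variation selects one limit. If $q=0$, so does every continuous perturbation of such a field on a bounded interval, and no oil crosses $B^+$ from left to right. When (L) fails, the flow can remember the last small irregularity of $P$ that it resolves. Which irregularity this is depends on $\eps$, and the limit can be lost.

Our arguments are one-dimensional and give no rate of convergence. They use the law $P(x)+\eps u$, so they do not cover the general capillary pressure curves of \cite{AC1}. We have also left open the case of a rough field that is continuous at a change of rock.

\begin{thebibliography}{99}
\bibitem{AC1} B.~Andreianov and C.~Canc\`es. Vanishing capillarity solutions of Buckley--Leverett equation with gravity in two-rocks' medium. \emph{Comput. Geosci.}, 17:551--572, 2013.
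\bibitem{AC2} B.~Andreianov and C.~Canc\`es. On interface transmission conditions for conservation laws with discontinuous flux of general shape. \emph{J. Hyperbolic Differ. Equ.}, 12:343--384, 2015.
\bibitem{AKR} B.~Andreianov, K.~H. Karlsen and N.~H. Risebro. A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux. \emph{Arch. Ration. Mech. Anal.}, 201:27--86, 2011.
\bibitem{BPvD} M.~Bertsch, R.~Dal Passo and C.~J. van Duijn. Analysis of oil trapping in porous media flow. \emph{SIAM J. Math. Anal.}, 35:245--267, 2003.
\bibitem{BGS} A.~Bressan, G.~Guerra and W.~Shen. Vanishing viscosity solutions for conservation laws with regulated flux. \emph{J. Differential Equations}, 266:312--351, 2019.
\bibitem{BLS} F.~Buzzi, M.~Lenzinger and B.~Schweizer. Interface conditions for degenerate two-phase flow equations in one space dimension. \emph{Analysis}, 29:299--316, 2009.
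\bibitem{C} C.~Canc\`es. Asymptotic behavior of two-phase flows in heterogeneous porous media for capillarity depending only on space. II. Nonclassical shocks to model oil-trapping. \emph{SIAM J. Math. Anal.}, 42:972--995, 2010. Statements are numbered as in arXiv:0902.1872.
\bibitem{CGP} C.~Canc\`es, T.~Gallou\"et and A.~Porretta. Two-phase flows involving capillary barriers in heterogeneous porous media. \emph{Interfaces Free Bound.}, 11:239--258, 2009.
\bibitem{CL} M.~G. Crandall and T.~M. Liggett. Generation of semi-groups of nonlinear transformations on general Banach spaces. \emph{Amer. J. Math.}, 93:265--298, 1971.
\bibitem{DP} R.~J. DiPerna. Measure-valued solutions to conservation laws. \emph{Arch. Ration. Mech. Anal.}, 88:223--270, 1985.
\bibitem{DMP} C.~J. van Duijn, A.~Mikeli\'c and I.~S. Pop. Effective equations for two-phase flow with trapping on the micro scale. \emph{SIAM J. Appl. Math.}, 62:1531--1568, 2002.
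\bibitem{GS} G.~Guerra and W.~Shen. Vanishing viscosity and backward Euler approximations for conservation laws with discontinuous flux. \emph{SIAM J. Math. Anal.}, 51:3112--3144, 2019.
\bibitem{K} S.~N. Kruzhkov. First order quasilinear equations in several independent variables. \emph{Mat. Sb.}, 81:228--255, 1970.
\bibitem{LS} P.-L. Lions and P.~E. Souganidis. Well-posedness for multi-dimensional junction problems with Kirchoff-type conditions. \emph{Rend. Lincei Mat. Appl.}, 28:807--816, 2017.
\bibitem{M} D.~Mitrovi\'c. Multidimensional scalar conservation laws with discontinuous flux: well-posedness without non-degeneracy. arXiv:2607.17310, 2026.
\bibitem{S} B.~Schweizer. Homogenization of degenerate two-phase flow equations with oil trapping. \emph{SIAM J. Math. Anal.}, 39:1740--1763, 2008.
\bibitem{V} J.~Vovelle. Convergence of finite volume monotone schemes for scalar conservation laws on bounded domains. \emph{Numer. Math.}, 90:563--596, 2002.
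\end{thebibliography}

\end{document}
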